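\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Recovering an analytic domain from its lattice point count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\small Let $N_K(t)$ be the number of integer points in the dilate $tK$ of a star body $K$. We prove that a planar star body with real analytic boundary is determined by $N_K$, or equivalently by its Hlawka zeta function, among all such bodies and up to the action of $\GL_2(\ZZ)$. For convex bodies of positive curvature the error term alone suffices: the error terms of two inequivalent bodies differ by $\Omega_\pm(t^{1/2})$. Uniqueness fails for $C^\infty$ bodies in the plane, and for analytic bodies in every dimension $n\geq3$. In arbitrary dimension we find all analytic bodies having the same count as a given one, provided that no open piece of its boundary is covered by algebraic curves.}

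\section{Introduction}

Let $n\geq2$ and let $H:\RR^n\to[0,\infty)$ be positively homogeneous of degree $1$, and positive and $C^\infty$ away from the origin. We call $H$ a {\it gauge} and $K=\{H\leq1\}$ a {\it star body}. Both are called {\it analytic} if $H$ is real analytic away from the origin. An {\it oval} is a convex star body whose boundary has positive Gaussian curvature. We write
\[
N_K(t)=\#(tK\cap\ZZ^n)=\vol(K)t^n+E_K(t)\qquad(t>0).
\]
The function $N_K$ carries the same information as the zeta function of Hlawka \cite{Hla},
\[
Z_K(s)=\sum_{x\in\ZZ^n\setminus\{0\}}H(x)^{-s}\qquad(\Re s>n).
\]
It also counts the eigenvalues of the operator with symbol $H$ on $\RR^n/\ZZ^n$. We say that $K_1$ and $K_2$ are {\it equivalent} if $K_2=UK_1$ for some $U\in\GL_n(\ZZ)$. Equivalent bodies have the same counting function, and our subject is the converse.

For ellipsoids centred at the origin this is the problem of isospectral flat tori. There the converse is classical for $n=2$ and was proved by Schiemann \cite{Sch2} for $n=3$, while it is false for $n\geq4$; see Milnor \cite{Mil}, Schiemann \cite{Sch1} and Conway-Sloane \cite{CS}. Integral binary forms of higher degree with the same set of values were classified by Fouvry-Koymans \cite{FK}. The question of which planar star bodies share a given zeta function was raised by Montoro \cite{Mon}, who examined circles, ellipses and squares. Royer \cite{Roy} reconstructs a symmetric convex body from much more data, namely the counting functions of all its integer translates. We know of no earlier uniqueness theorem from $N_K$ alone for a general class of curved bodies.

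Our first result settles the analytic case in the plane, with no assumption of symmetry or genericity.

\begin{theorem}\label{T1}
Let $K_1,K_2\subset\RR^2$ be inequivalent analytic star bodies. Then

\noindent{\rm(i)} $N_{K_1}\neq N_{K_2}$;

\noindent{\rm(ii)} if $K_1$ and $K_2$ are ovals, then for both choices of sign and all large $T$
\[
\int_T^{2T}\max\big(0,\pm(E_{K_1}(t)-E_{K_2}(t))\big)\,dt\gg T^{3/2}.
\]
\end{theorem}

The order $T^{3/2}$ is exact, since $\int_0^TE_K(t)^2dt\ll T^2$ for planar ovals by Nowak \cite{Now}. Bleher \cite{Ble} showed that $t^{-1/2}E_K(t)$ is almost periodic in the sense of Besicovitch, and (ii) says that this almost periodic function determines the oval. Since both signs occur, an inequality between the counts is already enough.

\begin{cor}
Two analytic planar ovals of equal area such that $N_{K_1}(t)\leq N_{K_2}(t)+o(t^{1/2})$ as $t\to\infty$ are equivalent.
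\end{cor}

Neither analyticity nor the restriction to the plane can be removed. In particular, Schiemann's theorem in dimension $3$ does not extend from ellipsoids to analytic ovals.

\begin{theorem}\label{T2}
{\rm(i)} There is a continuum of pairwise inequivalent centrally symmetric $C^\infty$ ovals in $\RR^2$ with the same counting function.

\noindent{\rm(ii)} For every $n\geq3$ there are two inequivalent centrally symmetric analytic ovals in $\RR^n$ with the same counting function.
\end{theorem}

The examples in (ii) come from a finite group of symmetries. For a wide class of bodies this is the only source of examples. By an {\it algebraic arc} we mean a connected semialgebraic set of dimension $1$. We call an analytic star body $K$, or its gauge, {\it strongly transcendental} if the union of the algebraic arcs contained in $\partial K$ has empty interior in $\partial K$. For instance, the boundary of $\{\sum_j\cosh x_j\leq n+1\}$ contains no algebraic arc, because exponentials of algebraic functions with non-constant differences are linearly independent; see Ax \cite{Ax}. We denote by $K^\circ$ the polar body of $K$, and by $\one_L$ the characteristic function of $L$.

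\begin{theorem}\label{T3}
Let $K_1,K_2\subset\RR^n$ be analytic star bodies.

\noindent{\rm(i)} Suppose that $K_1$ is strongly transcendental. Then $G=\{g\in\GL_n(\QQ):gK_1=K_1\}$ is finite, and $N_{K_1}=N_{K_2}$ if and only if $K_2=AK_1$ for some $A\in\GL_n(\QQ)$ with
\begin{equation}\label{gass}
\sum_{g\in G}\one_{g\ZZ^n}=\sum_{g\in G}\one_{gA^{-1}\ZZ^n}.
\end{equation}
Such bodies $K_2$ form finitely many equivalence classes, and a single one if $G\subset\{\pm I\}$.

\noindent{\rm(ii)} Suppose that $K_1,K_2$ are ovals, that $K_1^\circ$ is strongly transcendental and that $N_{K_1}\neq N_{K_2}$. Then for both choices of sign and all large $T$
\begin{equation}\label{omega}
\int_T^{2T}\max\big(0,\pm(E_{K_1}(t)-E_{K_2}(t))\big)\,dt\gg T^{(n+1)/2}.
\end{equation}
\end{theorem}

Condition \eqref{gass} plays the part of the Gassmann condition in Sunada's construction \cite{Sun}. For $n\geq3$ we obtain no classification when the boundary is algebraic.

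The proofs have two main steps. Twisting $E_K(t)$ by $e(-\alpha t)$, where $e(u)=e^{2\pi iu}$, detects the values of the support function at the integer points. This rests on Hlawka's expansion \cite{Hla}, and corresponds to the detection of the spectrum of an $L$-function by its standard twist in Kaczorowski-Perelli \cite{KP}. The values come without labels and may be repeated, and we restore the labels by counting the integer solutions of $H_1(x)=H_2(y)$. For binary forms, the principle that almost all solutions come from linear substitutions is found in Heath-Brown \cite{HB}, Stewart-Xiao \cite{SX} and Fouvry-Waldschmidt \cite{FW}. We extend it to analytic gauges, using the theorem of Pila-Wilkie \cite{PW} in the transcendental case.

\section{Definitions and lemmas}

The support function $h_K(\xi)=\max_{x\in K}x\cdot\xi$ of an oval $K$ is the gauge of $K^\circ$. It is analytic when $K$ is, since the Gauss map is then an analytic diffeomorphism. For $\xi\neq0$ let $\kappa(\xi)$ be the Gaussian curvature at the point of $\partial K$ with outer normal $\xi/|\xi|$, and put
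\[
w_K(\xi)=\kappa(\xi)^{-1/2}|\xi|^{-(n+1)/2},\qquad
W_K(\alpha)=\sum_{\substack{m\in\ZZ^n\setminus\{0\}\\h_K(m)=\alpha}}w_K(m)\qquad(\alpha\geq0).
\]

A planar analytic gauge $H$ is {\it algebraic} if $\{H=1\}$ lies on an algebraic curve, and {\it elliptic} if $H^2$ is a quadratic form. Since $\{H=1\}$ is a connected analytic curve, $H$ is either algebraic or strongly transcendental. A pair $(H_1,H_2)$ of analytic gauges is {\it admissible} if

(a) $H_1$ is strongly transcendental, or

(b) $n=2$ and $H_1,H_2$ are both algebraic, but not both elliptic.

\noindent Thus two planar analytic gauges which are not both elliptic form an admissible pair in at least one order. We write
\[
\A(H_1,H_2)=\{A\in\GL_n(\QQ):H_2\circ A=H_1\},
\]
\[
X=\{(x,y)\in\RR^n\times\RR^n:H_1(x)=H_2(y)>0\}.
\]
The cone $X$ is a connected analytic manifold of dimension $2n-1$, on which $|x|\asymp|y|$. Finally, a semialgebraic set has {\it complexity at most $C$} if it is defined by sign conditions on at most $C$ polynomials of degree at most $C$, with arbitrary real coefficients.

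\begin{lem}\label{twist}
Let $K\subset\RR^n$ be an oval, and let $\phi\geq0$ be smooth, supported in $(1,2)$ and of integral $1$. Then for every $\alpha\geq0$
\[
\lim_{T\to\infty}\frac1T\int_0^\infty\frac{E_K(t)}{t^{(n-1)/2}}\,e(-\alpha t)\,\phi\Big(\frac tT\Big)\,dt=\frac1{2\pi}\,e\Big(-\frac{n+1}8\Big)W_K(\alpha).
\]
Moreover, for $B\in\GL_n(\RR)$ we have
\begin{equation}\label{cov}
h_{BK}(\xi)=h_K(B^{\mathsf T}\xi),\qquad w_{BK}(\xi)=|\det B|\,w_K(B^{\mathsf T}\xi).
\end{equation}
\end{lem}

\begin{proof}
Let $I_K(\xi)=\int_Ke(x\cdot\xi)\,dx$. The divergence theorem and the method of stationary phase, see \cite{Hla} and \cite[Section 7.7]{Hor}, give for $|\xi|\geq1$
\begin{equation}\label{stat}
I_K(\xi)=\sum_{j=0}^{n-1}\big(a_j(\xi)e(h_K(\xi))+b_j(\xi)e(-h_K(-\xi))\big)+O(|\xi|^{-(3n+1)/2}).
\end{equation}
Here $a_j,b_j$ are smooth and homogeneous of degree $-\frac{n+1}2-j$, and $a_0=\frac1{2\pi}e(-\frac{n+1}8)w_K$. The first formula in \eqref{cov} is clear. The second follows on comparing the leading terms in $I_{BK}(t\xi)=|\det B|\,I_K(tB^{\mathsf T}\xi)$ as $t\to\infty$.

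Put $\psi(t)=T^{-1}t^{-(n-1)/2}e(-\alpha t)\phi(t/T)$. The function $x\mapsto\int_{H(x)}^\infty\psi(t)\,dt$ is constant near the origin, hence it is smooth, and it has compact support. Poisson's formula gives
\[
\int_0^\infty E_K(t)\psi(t)\,dt=\sum_{m\neq0}\int_0^\infty t^nI_K(tm)\psi(t)\,dt.
\]
The remainder in \eqref{stat} contributes $O(T^{-n})$, and the terms with $a_j$ contribute
\[
T^{-j}\sum_{m\neq0}a_j(m)\int_1^2u^{-j}\phi(u)\,e\big(Tu(h_K(m)-\alpha)\big)\,du.
\]
If $h_K(m)\neq\alpha$ then $|h_K(m)-\alpha|\gg|m|$, and the integral is $O((T|m|)^{-n})$ by partial integration. Hence only the terms with $j=0$ and $h_K(m)=\alpha$ survive in the limit. The terms with $b_j$ tend to $0$ in the same way, as $h_K(-m)+\alpha\gg|m|$.
\end{proof}

\begin{lem}\label{osc}
If $K_1,K_2\subset\RR^n$ are ovals with $W_{K_1}\neq W_{K_2}$, then \eqref{omega} holds.
\end{lem}

\begin{proof}
Let $D(t)=t^{-(n-1)/2}(E_{K_1}(t)-E_{K_2}(t))$. Lemma \ref{twist}, at a point $\alpha$ where $W_{K_1}$ and $W_{K_2}$ differ, gives $\int|D(t)|\phi(t/T)\,dt\gg T$. At $\alpha=0$ it gives $\int D(t)\phi(t/T)\,dt=o(T)$. Hence the positive and negative parts of $D$ each have integral $\gg T$ over $[T,2T]$.
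\end{proof}

\begin{lem}\label{blocks}
Let $Y\subset\RR^m$ be bounded and subanalytic, and let $\eps>0$. There is a constant $C$ such that for every $R\geq1$ one can find at most $CR^\eps$ semialgebraic sets, of complexity at most $C$, with the following property. Each rational point $z\in Y$ of height at most $R$ lies in one of them, say $S$, in such a way that a neighbourhood of $z$ in $S$ is contained in $Y$.
\end{lem}

\begin{proof}
This is the block form of the Pila-Wilkie theorem \cite{PW}. See Pila \cite[Section 3]{Pil2} and, for subanalytic sets, Binyamini-Novikov \cite{BN}.
\end{proof}

\begin{lem}\label{alg}
{\rm(i)} An irreducible variety in $\CC^m$ of dimension $k$ and degree $d\geq2$ contains $O_{m,d,\eps}(R^{k-1/2+\eps})$ integer points $z$ with $|z|\leq R$.

\noindent{\rm(ii)} An absolutely irreducible surface in $\PP^3$ of degree at least $3$, defined over $\QQ$, has $O(R^{52/27+\eps})$ rational points of height at most $R$ which lie on none of its lines.

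\noindent{\rm(iii)} If an irreducible surface in $\PP^3(\CC)$ of degree at least $3$ contains infinitely many lines, then every point outside a proper closed subset of it lies on exactly one of them.
\end{lem}

\begin{proof}
Part (i) is due to Pila \cite{Pil1} and part (ii) to Heath-Brown \cite{HB}. Part (iii) is the classical fact that only planes and quadrics are doubly ruled; see for instance \cite{Kol}.
\end{proof}

\begin{lem}\label{flat}
Let $H_1,H_2$ be analytic gauges, and let $V\subset\RR^{2n}$ be an affine subspace of dimension $n$ such that $V\cap X$ has non-empty interior in $V$. Then $V$ is the graph of some $A\in\GL_n(\RR)$ with $H_2\circ A=H_1$.
\end{lem}

\begin{proof}
Let $(x,y)$ be an interior point of $V\cap X$, and suppose that a vector $(v,0)\neq0$ is parallel to $V$. Then $H_1(x+tv)$ is constant for small $t$. By homogeneity $v$ is not a multiple of $x$, so the line $x+\RR v$ avoids the origin. Hence $H_1$ is constant on the whole line, which is impossible. Vectors $(0,v)$ are excluded in the same way. Thus $V$ is given by $y=Ax+b$ with $A$ invertible.

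The identity $H_1(x)=H_2(Ax+b)$ holds on an open set. It extends to the connected set $\RR^n\setminus\{0,-A^{-1}b\}$, and then to $\RR^n$ by continuity. Taking $x=0$ we get $b=0$.
\end{proof}

\begin{lem}\label{finite}
Let the analytic gauge $H$ be strongly transcendental, or planar and not elliptic. Then the group $\{g\in\GL_n(\RR):H\circ g=H\}$ is finite.
\end{lem}

\begin{proof}
The group is a compact Lie group, so if it is infinite it contains a circle subgroup. The fixed points of this circle form a proper subspace. Its other orbits are parametrized by trigonometric polynomials, and hence are algebraic arcs. So $H$ is not strongly transcendental. If $n=2$ the circle is conjugate to $\mathrm{SO}(2)$, and $H$ is elliptic.
\end{proof}

Call a point $(x,y)\in X\cap\ZZ^{2n}$ {\it exceptional} if $y\neq Ax$ for every $A\in\A(H_1,H_2)$.

\begin{lem}\label{coinc}
Let $(H_1,H_2)$ be admissible. Then only $O(R^{n-1/14})$ vectors $x$ with $H_1(x)\leq R$ occur as the first component of an exceptional point.
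\end{lem}

\begin{proof}
Suppose first that (a) holds. We may assume that $R$ is an integer. The set $Y=\{(x,y)\in X:H_1(x)\leq1\}$ is bounded and subanalytic. Divided by $R$, the integer points under consideration become rational points of $Y$ of height $O(R)$. We apply Lemma \ref{blocks}, dilate the resulting sets by $R$, and intersect them with $\{x\neq0,\ y\neq0\}$. We then split each of them into $O(1)$ semialgebraic cells of complexity $O(1)$ which are connected analytic manifolds; see \cite[Chapter 2]{BCR}.

Each of our integer points lies in a cell on which $H_1(x)-H_2(y)$ vanishes near that point, and hence identically. So the points are covered by $O(R^\eps)$ cells $M\subset X$. Fix such a cell, and let $\pi_1,\pi_2$ be its projections to $x$ and $y$. If $\dim\pi_1(M)<n$, then $\pi_1(M)$ lies on a hypersurface of bounded degree, and $M$ accounts for $O(R^{n-1})$ vectors $x$. We therefore assume that $\dim\pi_1(M)=n$.

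We claim that $\dim M=n$. Both projections have maximal rank on a dense open subset $M'$ of $M$, and $\pi_1(M')$ is open. If $\dim M>n$, the fibres of $\pi_2$ on $M'$ are semialgebraic manifolds of positive dimension. On each fibre $\pi_1$ is injective and $H_1\circ\pi_1$ is constant. Thus every $x\in\pi_1(M')$ lies on an algebraic arc along which $H_1$ is constant. Dividing the arc by this constant, we see that an open subset of $\{H_1=1\}$ is covered by algebraic arcs lying in $\{H_1=1\}$. This contradicts (a), and the claim follows.

The Zariski closure of $M$ is irreducible, because $M$ is a connected analytic manifold, and it has dimension $n$. Its degree is $O(1)$ by B\'ezout's theorem, since any $n+1$ coordinates satisfy on $M$ a non-trivial polynomial equation of bounded degree. If the degree is at least $2$, then $M$ accounts for $O(R^{n-1/2+\eps})$ points by Lemma \ref{alg}(i). If the degree is $1$, then by Lemma \ref{flat} the cell lies in the graph of some $A\in\GL_n(\RR)$ with $H_2\circ A=H_1$. For rational $A$ the graph has no exceptional points. For irrational $A$ the vectors $x\in\QQ^n$ with $Ax\in\QQ^n$ form a proper subspace, which accounts for $O(R^{n-1})$ of our vectors. Summing over the cells we get $O(R^{n-1/2+2\eps})$, which suffices.

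\smallskip
Suppose now that (b) holds. The points of $X$ are $t(x,y)$ with $t>0$ and with $x,y$ on two algebraic curves. Hence the Zariski closure of $X$ in $\CC^4$ is a cone of dimension $3$. It is irreducible, as $X$ is a connected analytic manifold. So it is the zero set of an absolutely irreducible real form $F$, which defines a surface $S\subset\PP^3$.

We first show that $\deg F\geq3$. Otherwise a non-zero real quadratic form vanishes on $X$. Write it as $Q_1(x)+B(x,y)-Q_2(y)$ with $B$ bilinear. For $x,x'\in\{H_1=1\}$ and $y,y'\in\{H_2=1\}$ we obtain $B(x-x',y-y')=0$, and hence $B=0$. Then $Q_1$ on $\{H_1=1\}$ and $Q_2$ on $\{H_2=1\}$ are equal to the same constant $c$. Thus $Q_i=cH_i^2$ and $c\neq0$, so both gauges are elliptic, contrary to (b).

Next we show that $S$ contains only finitely many lines. Otherwise, by Lemma \ref{alg}(iii), all $z$ in a dense open subset of $X$ are smooth points of $F=0$ lying on exactly one line of $S$. That line is fixed by complex conjugation, so it corresponds to a real plane $V\subset\RR^4$ through $z$ on which $F$ vanishes. Near $z$ the real zero set of $F$ is a $3$-dimensional manifold, and therefore coincides with $X$. By Lemma \ref{flat}, $V$ is the graph of a real matrix $A$ with $H_2\circ A=H_1$. In particular neither gauge is elliptic, and by Lemma \ref{finite} there are only finitely many such $A$. But finitely many planes cannot cover an open subset of $X$.

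If $F$ is proportional to a rational form, Lemma \ref{alg}(ii) shows that the number of our integer points outside the lines of $S$ is
\[
\ll\sum_{k\geq1}(R/k)^{52/27+\eps}\ll R^{2-1/14},
\]
where $k$ stands for the greatest common divisor of the coordinates. If $F$ is not proportional to a rational form, write $F=\sum c_jF_j$ with non-zero rational forms $F_j$ of degree $\deg F$ and with $c_j$ linearly independent over $\QQ$. The integer zeros of $F$ are zeros of $F_1$, and $F\nmid F_1$. They therefore lie on finitely many irreducible cones of dimension $2$. Those of degree at least $2$ contribute $O(R^{3/2+\eps})$ by Lemma \ref{alg}(i).

In either case we are left with the integer points on finitely many complex planes through the origin. A plane not defined over $\QQ$ contributes $O(R)$. For a plane defined over $\QQ$, let $V$ be its set of real points. If $V\cap X$ has non-empty interior in $V$, then $V$ has no exceptional points by Lemma \ref{flat}. Otherwise $X$ meets the unit circle of $V$ in a compact set of isolated zeros of an analytic function. Then $V\cap X$ consists of finitely many rays and contributes $O(R)$.
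\end{proof}

The next lemma holds only in the plane.

\begin{lem}\label{latt}
Let $L_1,\dots,L_r\subset\QQ^2$ be distinct lattices of equal covolume. Then some vector belongs to exactly one of them.
\end{lem}

\begin{proof}
By the theory of elementary divisors, for each $j$ there are a basis $u_j,v_j$ of $L_1$ and positive rationals $a_j,d_j$ with $d_j/a_j\in\ZZ$ such that $L_j=\langle a_ju_j,d_jv_j\rangle$. Since $a_jd_j=1$, the number $d_j^2$ is an integer, and so is $d_j$. It follows that
\begin{equation}\label{elem}
[L_j+L_1:L_1]=d_j,\qquad d_j(L_j+L_1)=\langle u_j,d_jv_j\rangle\subset L_j.
\end{equation}
Choose $i$ with $d_i$ maximal, and suppose that the vector $u_i/d_i$ of $L_i$ lies in $L_j$. Its order modulo $L_1$ is $d_i$, so $d_j=d_i$ by maximality. Then \eqref{elem} gives $d_iv_i\in L_j$. Hence $L_i\subset L_j$, and $j=i$ since the covolumes are equal.
\end{proof}

\begin{lem}\label{main}
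Let $(H_1,H_2)$ be admissible and let $G=\A(H_1,H_1)$. Let $w_1,w_2$ be positive functions on $\RR^n\setminus\{0\}$ such that $(w_j\circ A)/w_i$ is constant whenever $i,j\in\{1,2\}$ and $A\in\A(H_i,H_j)$. Suppose that
\begin{equation}\label{equal}
\sum_{\substack{x\in\ZZ^n\\H_1(x)=\alpha}}w_1(x)=\sum_{\substack{y\in\ZZ^n\\H_2(y)=\alpha}}w_2(y)\qquad\text{for all }\alpha>0.
\end{equation}
Then some $A\in\A(H_1,H_2)$ satisfies \eqref{gass} and $|\det A|=1$. If $n=2$, then $\A(H_1,H_2)$ contains an element of $\GL_2(\ZZ)$.
\end{lem}

\begin{proof}
By \eqref{equal}, every non-zero $x\in\ZZ^n$ is the first component of an integer point of $X$. By Lemma \ref{coinc} not all these points are exceptional, so there exists $A\in\A(H_1,H_2)$. The two gauges now differ by a linear substitution. Hence all four pairs $(H_i,H_j)$ are admissible, and $G$ is finite by Lemma \ref{finite}. We have $w_2\circ A=cw_1$ for some $c>0$. We also have $w_1\circ g=w_1$ for $g\in G$, since $g$ has finite order. Put
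\[
L_1=\ZZ^n,\qquad L_2=A^{-1}\ZZ^n,\qquad f_j=\sum_{g\in G}\one_{gL_j}.
\]

Fix $i\in\{1,2\}$. For all $x\in L_i$ outside a set of density zero, the stabilizer of $x$ in $G$ is trivial, and every $y\in L_1\cup L_2$ with $H_1(y)=H_1(x)$ lies in $Gx$. The latter assertion is Lemma \ref{coinc} for $(H_i,H_1)$ and $(H_i,H_2)$. For such $x$, formula \eqref{equal} with $\alpha=H_1(x)$ reads
\[
w_1(x)f_1(x)=c\,w_1(x)f_2(x).
\]
Both $f_1$ and $f_2$ are periodic modulo the intersection of all the lattices $gL_j$, which has finite index in $L_i$. Therefore $f_1=cf_2$ on the whole of $L_1\cup L_2$. Since $f_1(0)=f_2(0)=|G|$, we have $c=1$. By $G$-invariance $f_1=f_2$ on the union of their supports, and this is \eqref{gass}. Summing \eqref{gass} over a large ball gives $|\det A|=1$.

Let $n=2$. If the $G$-orbits of $L_1$ and $L_2$ were different, Lemma \ref{latt} applied to their union would give a vector at which exactly one of $f_1,f_2$ vanishes. Hence $L_2=gL_1$ for some $g\in G$, and $Ag\in\A(H_1,H_2)\cap\GL_2(\ZZ)$.
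\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $H_1,H_2$ be the gauges of $K_1,K_2$, and suppose that $N_{K_1}=N_{K_2}$. Then \eqref{equal} holds with $w_1=w_2=1$. If the gauges are not both elliptic, we order them so that the pair is admissible. Lemma \ref{main} gives $U\in\GL_2(\ZZ)$ with $H_2\circ U=H_1$, that is $K_2=UK_1$.

If both gauges are elliptic we use the classical argument. A positive binary quadratic form is equivalent to $ax_1^2+bx_1x_2+cx_2^2$ with $0\leq b\leq a\leq c$. Consider its non-zero values, with multiplicity. The least of them is $a$. After deleting two copies of $ak^2$ for each $k\geq1$, the least remaining value is $c$. The growth of the counting function gives $4ac-b^2$, and hence $b$. So the values determine the form up to equivalence, and (i) follows.

\smallskip
Now let $K_1,K_2$ be ovals, and write $h_i=h_{K_i}$ and $w_i=w_{K_i}$. By Lemma \ref{osc} it suffices to show that $W_{K_1}=W_{K_2}$ forces the ovals to be equivalent. If $h_j\circ A=h_i$, then $K_i=A^{\mathsf T}K_j$ and $w_i=|\det A|\,w_j\circ A$ by \eqref{cov}. So the weights satisfy the hypothesis of Lemma \ref{main}, and $W_{K_1}=W_{K_2}$ is \eqref{equal} for the gauges $h_1,h_2$. If these are not both elliptic we obtain, after ordering them, $h_2\circ U=h_1$ with $U\in\GL_2(\ZZ)$. Thus $K_1=U^{\mathsf T}K_2$.

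If $h_1,h_2$ are both elliptic, then $K_i$ is the image of the unit disc under a matrix $B_i$. By \eqref{cov} we have $w_i=c_ih_i^{-3/2}$ with $c_i=|\det B_i|$. Put $\theta_i(u)=\sum_{m\in\ZZ^2}\exp(-\pi uh_i(m)^2)$. The equality $W_{K_1}=W_{K_2}$ gives
\[
c_1(\theta_1(u)-1)=c_2(\theta_2(u)-1)\qquad(u>0).
\]
By Poisson's formula $c_i\theta_i(u)=u^{-1}+o(1)$ as $u\to0$, and hence $c_1=c_2$. So the forms $h_1^2$ and $h_2^2$ have the same values with multiplicity, and they are equivalent by the argument above. The ovals are then equivalent as well, and (ii) follows.

\section{Proof of Theorem \ref{T2}}

For (i) we move small bumps between symmetric positions, a device familiar from the Penrose-Lifshits mushrooms; see \cite{FuK}. Let $J_1,J_2,\dots$ be disjoint closed intervals in $(0,\pi/2)$. Let $b_j\not\equiv0$ be smooth and $\pi$-periodic, supported in $J_j+\pi\ZZ$, with $\|b_j\|_{C^{j+2}}\leq2^{-j}/10$. For a sequence $\sigma=(\sigma_j)$ of signs define, in polar coordinates,
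\[
H_\sigma=rf_\sigma(\vartheta),\qquad f_\sigma(\vartheta)=1+\sum_{j\geq1}b_j(\sigma_j\vartheta).
\]
The function $f_\sigma$ is smooth and positive, and $f_\sigma+f_\sigma''>0$. So $H_\sigma$ is the gauge of a centrally symmetric oval.

Let $\tau_\sigma$ act by $\vartheta\mapsto-\vartheta$ on the points with $\vartheta\in\pm J_j+\pi\ZZ$ for some $j$ such that $\sigma_j=-1$, and let it fix all other points. It permutes $\ZZ^2$, and $H_\sigma\circ\tau_\sigma$ does not depend on $\sigma$. Hence all these ovals have the same counting function. They are distinct and each equivalence class is countable, so (i) follows.

\smallskip
For (ii) we use coordinates $(z,u_1,\dots,u_{n-2})$ on $\CC\times\RR^{n-2}$. Let
\[
\omega=e(1/3),\qquad\OO=\ZZ[\omega],\qquad\Lambda=2\ZZ+4\omega\ZZ,\qquad\omega_1=\omega,\quad\omega_2=\overline\omega,
\]
and consider the lattices
\[
L_i=\{(z,u):u\in\ZZ^{n-2},\ z\in u_1\omega_i+\Lambda\}\qquad(i=1,2).
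\]
The sixth roots of unity act by $(z,u)\mapsto(\eta z,u)$, and we claim that
\begin{equation}\label{six}
\sum_{\eta^6=1}\one_{\eta L_1}=\sum_{\eta^6=1}\one_{\eta L_2}.
\end{equation}
Fix $u\in\ZZ^{n-2}$ and let $P_i=u_1\omega_i+\Lambda$. Since $2(\omega_1-\omega_2)=2+4\omega\in\Lambda$, we have $P_1=P_2$ when $u_1$ is even. Let $u_1$ be odd. Then $-P_i=P_i+2\omega$, and $2\OO$ is the disjoint union of $\Lambda$ and $\Lambda+2\omega$. Hence $\omega_i+2\OO$ is the disjoint union of $P_i$ and $-P_i$. Multiplication by $\omega$ permutes the three non-zero classes modulo $2\OO$ cyclically, so
\[
\sum_{\eta^6=1}\one_{\eta P_i}=\one_{\OO\setminus2\OO}\qquad(i=1,2).
\]
This proves \eqref{six}.

Choose $c_j>0$ such that $1,c_1,\dots,c_{n-2}$ are linearly independent over $\QQ$, and put
\[
Q=|z|^2+\sum_jc_ju_j^2,\qquad\Phi=u_1^6\,\Re(z^6)+\Im(z^{12}),\qquad\mathcal K_\delta=\{Q^6+\delta\Phi\leq1\}.
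\]
If $\delta_0$ is small, then for $0<\delta<\delta_0$ the set $\mathcal K_\delta$ is a centrally symmetric analytic oval lying between two fixed balls about the origin. It is invariant under the sixth roots of unity. By \eqref{six}, each of its dilates contains equally many points of $L_1$ and $L_2$. Writing $L_i=B_i\ZZ^n$, we see that $B_1^{-1}\mathcal K_\delta$ and $B_2^{-1}\mathcal K_\delta$ have the same counting function.

Suppose that these two ovals are equivalent for every $\delta\in(0,\delta_0)$. Then for each $\delta$ there is a linear map $g$ with $gL_1=L_2$ and $g\mathcal K_\delta=\mathcal K_\delta$. Such maps lie in a bounded discrete set, so a single $g$ serves for two values of $\delta$. It therefore preserves both $Q$ and $\Phi$.

The functions $|z|^2$ and $u_j^2$ are integer-valued on $L_1$ and $L_2$. By the choice of the $c_j$, the map $g$ preserves each of them. Thus it sends $u_j$ to $\pm u_j$, and $z$ to $\eta z$ or $\eta\overline z$ with $|\eta|=1$. The invariance of the first term of $\Phi$ gives $\eta^6=1$, and that of the second excludes $\eta\overline z$. From the slice $u=0$ we get $\eta\Lambda=\Lambda$, hence $2\eta\in\Lambda$ and $\eta=\pm1$. From a slice with $u_1=1$ we then get $\omega\equiv\overline\omega\pmod{2\OO}$. This is false, as $\omega-\overline\omega=1+2\omega$, and (ii) follows.

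\section{Proof of Theorem \ref{T3}}

In (i), the group $G$ is finite by Lemma \ref{finite}. If $N_{K_1}=N_{K_2}$, Lemma \ref{main} with $w_1=w_2=1$ gives $A\in\GL_n(\QQ)$ satisfying $K_2=AK_1$ and \eqref{gass}. Conversely, for such an $A$, summing \eqref{gass} over the $G$-invariant set $tK_1$ gives
\[
|G|\,N_{K_1}(t)=|G|\,\#(tK_1\cap A^{-1}\ZZ^n)=|G|\,N_{K_2}(t).
\]
The class of $K_2$ depends only on the lattice $A^{-1}\ZZ^n$. By \eqref{gass} this is a sublattice of covolume $1$ of $\sum_{g\in G}g\ZZ^n$, which leaves finitely many possibilities. If $G\subset\{\pm I\}$, the only one is $\ZZ^n$. This proves (i).

\smallskip
For (ii), by Lemma \ref{osc} it suffices to show that $W_{K_1}=W_{K_2}$ implies $N_{K_1}=N_{K_2}$. The pair $(h_{K_1},h_{K_2})$ is admissible, and by \eqref{cov} Lemma \ref{main} applies with the weights $w_{K_i}$. It gives $A\in\GL_n(\QQ)$ with $|\det A|=1$ and $K_1=A^{\mathsf T}K_2$, such that \eqref{gass} holds for the finite group $G^*=\A(h_{K_1},h_{K_1})$.

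We regard this as an identity between sums of Dirac measures on lattices of covolume $1$. By Poisson's formula the same identity holds for the dual lattices, that is
\[
\sum_{g\in G^*}\one_{g^{\mathsf T}\ZZ^n}=\sum_{g\in G^*}\one_{g^{\mathsf T}A^{\mathsf T}\ZZ^n}.
\]
Each $g^{\mathsf T}$ preserves $K_1$. Summing over $tK_1$ we obtain
\[
N_{K_1}(t)=\#(tK_1\cap A^{\mathsf T}\ZZ^n)=N_{K_2}(t),
\]
and (ii) follows.

\end{document}
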